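\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSp}{PSp}

\begin{document}

\title{Reducible trinomials in the wild case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schinzel determined when a nonisotrivial trinomial $x^n+ax^m+b$ over a function field is reducible, provided that the characteristic does not divide $nm(n-m)$. Up to bounded exceptions, the only cause is a linear or quadratic factor in $x^{\gcd(n,m)}$.

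We treat the excluded characteristics. Over a function field of genus $g$ with algebraically closed constant field, we classify the reducible trinomials for which $n/\gcd(n,m)$ exceeds an absolute constant times $(g+1)^2$. This order of magnitude is optimal. Several infinite families have no tame counterpart. They come from cubic factors, from decompositions of additive polynomials, and from subgroups of $\PGL_2(q)$.
\end{abstract}

\noindent\textbf{Keywords.} trinomials, reducibility, function fields, wild ramification, additive polynomials

\section{Introduction}

A \emph{trinomial} over a field $K$ is a polynomial $x^n+ax^m+b$ with $n>m>0$ and $a,b\in K^\times$. When $K$ is a function field, the trinomial is \emph{isotrivial} if $b^{n-m}/a^n$ is a constant. The reducible binomials over any field are known from Capelli's theorem. For nonisotrivial trinomials, the corresponding problem was solved by Schinzel \cite{sch93} in the \emph{tame case}, where the characteristic $p$ does not divide $nm(n-m)$. Write the trinomial as $f(x^e)$, where $f$ has coprime exponents. If $\deg f$ is large compared with the genus of $K$, then $f(x^e)$ is reducible only if $f$ has a factor of degree $1$ or $2$. The threshold is linear in the genus, and Schinzel lists the exceptions in genus $0$ and $1$.

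In the \emph{wild case}, work has concentrated on the Galois group of the trinomial with indeterminate coefficients. Uchida \cite{uch70}, Smith \cite{smi77}, Cohen \cite{coh80}, and Abhyankar \cite{abh92,abh97} found it for many exponents, and Kadets \cite{kad21} for all of them. Bluher \cite{blu04} studies $x^{q+1}+ax+b$ in detail, where $q$ is a power of $p$. The group alone does not decide reducibility over a given $K$. For that, one has to know which intransitive subgroups have a fixed field of small genus. To our knowledge, this has remained open.

Theorem~\ref{thm:main} answers the question for $\deg f>c_0(g+1)^2$, where $g$ is the genus and $c_0$ an absolute constant. For each $g$, this leaves finitely many characteristics and coprime exponent pairs. We do not compute $c_0$ or treat these remaining pairs. Through Facts~\ref{fact:kadets} and~\ref{fact:orders}, the result depends on the classification of finite simple groups.

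The proof has three parts. Section~\ref{sec:explicit} constructs reducible trinomials over rational function fields. Sections~\ref{sec:ram} and~\ref{sec:genus} derive a genus formula from the wild ramification and deduce that any other factorization of $f$ requires a large genus. Section~\ref{sec:class} passes from $f$ to $f(x^e)$.

We obtain the following.
\begin{itemize}
\item For odd $q$, the trinomials $x^{q}+ax^2+b$ and $x^{2q}+ax+b$ can have an irreducible cubic factor over a rational function field (Proposition~\ref{prop:cubic}).
\item In large degree, these are the only new reducible trinomials apart from $p$th powers and those attached to affine and projective groups. We determine the latter as well (Theorem~\ref{thm:main}).
\item The threshold is quadratic in the genus, and no smaller order of magnitude suffices (Example~\ref{ex:baer}).
\end{itemize}

\section{Definitions and known facts}\label{sec:def}

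Let $k$ be an algebraically closed field of characteristic $p>0$, and $K$ a function field in one variable over $k$, of genus $g$. The letter $q$ always denotes a power of $p$, and $[r]=(q^r-1)/(q-1)$. We consider
\begin{equation}\label{eq:f}
f=x^n+ax^m+b\in K[x],\qquad ab\neq0,\quad \gcd(n,m)=1,\quad 0<2m<n,
\end{equation}
and assume throughout that
\begin{equation}\label{eq:t}
t=(-1)^n b^{n-m}/a^n\notin k\qquad\text{and}\qquad p\mid nm(n-m).
\end{equation}
For $n>2$, the condition $2m<n$ is achieved by passing to the reciprocal polynomial. The constants implied by $O$ and $\gg$ are absolute, and ``$n$ is large'' means that $n$ exceeds an absolute constant.

\begin{lemma}\label{lem:roots}
Let $\varphi=x^m(1-x)^{n-m}$. The polynomial $f$ has $n$ distinct roots $\beta_i$, the elements $z_i=-\beta_i^{n-m}/a$ are the roots of $\varphi-t$, and $K(\beta_i)=K(z_i)$. For $i\ne j$, we have $k(z_i,z_j)=k(\beta_i/\beta_j)$.
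\end{lemma}

\begin{proof}
Since $\varphi'\neq0$ and $t\notin k$, the polynomial $\varphi-t$ has $n$ distinct roots. For $z\ne0,1$, the equations
\[
\beta^{n-m}=-az,\qquad \beta^m=-b/(a(1-z))
\]
have a solution $\beta$ if and only if $\varphi(z)=t$. As the exponents are coprime, the solution is unique and lies in $K(z)$. It is a root of $f$. This proves the first claims. For $y=\beta_i/\beta_j$, we find $y^{n-m}=z_i/z_j$ and $y^m=(1-z_j)/(1-z_i)$. Hence $y\in k(z_i,z_j)$ and $z_j(1-y^n)=1-y^m$. Here $y^n\ne1$, since otherwise $y=1$. Thus $z_i,z_j\in k(y)$.
\end{proof}

Let $\Omega=k(z_1,\dots,z_n)$ and $G=\Gal(\Omega/k(t))\le S_n$. Up to isomorphism, this extension depends only on $k$, $n$, and $m$. Choose integers $i,j$ with $i(n-m)+jn=1$ and put $\lambda=a^ib^j$. Then $f_0=\lambda^{-n}f(\lambda x)$ lies in $k(t)[x]$ and has splitting field $\Omega$. In particular, $\beta/\lambda\in\Omega$ for every root $\beta$ of $f$.

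For $H\le G$, let $g(H)$ be the genus of the fixed field $\Omega^H$. It does not increase when $H$ is enlarged. The Galois group $H_f$ of $f$ over $K$ has fixed field $\Omega\cap K$, so that
\begin{equation}\label{eq:gH}
g(H_f)\le g.
\end{equation}
Conversely, each $H\le G$ is the Galois group of the trinomial $f_0$ over $\Omega^H$.

We call $(n,m)$ \emph{affine} if it equals $(q,1)$, and \emph{projective of rank $r$} if it equals $([r],[s])$. In the latter case $\gcd(r,s)=1$, and the roots of the $q$-additive polynomial
\[
L=xf(x^{q-1})=x^{q^r}+ax^{q^s}+bx
\]
form an $r$-dimensional vector space $V$ over $\F_q$. The roots of $f$ are the $v^{q-1}$ with $0\ne v\in V$, and we identify them with the points of $\PP(V)$. Passing to $f_0$ only rescales $V$. A linear map fixing all points is a scalar, so all quotients $v/v'$ lie in $\Omega$.

\begin{fact}[Kadets \cite{kad21}]\label{fact:kadets}
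Let $n>24$. If $(n,m)$ is affine, then $G=\AGL_1(q)$. If it is projective of rank $r$, then $G=\PGL_r(q)$. Otherwise, $G$ contains $A_n$.
\end{fact}

The cited result concerns indeterminates $a$ and $b$. It gives the same group, since $k(a,b)=k(t,\lambda)$.

\begin{fact}[Capelli; see \cite{sch00}]\label{fact:capelli}
Let $f$ be irreducible with root $\beta$. Then $f(x^e)$ is reducible over $K$ if and only if $\beta$ is an $\ell$th power in $K(\beta)$ for some prime $\ell\mid e$.
\end{fact}

The usual extra case for $4\mid e$ is absent because $-4$ is a square in $k$. For $\ell=p$, comparison of minimal polynomials shows that the condition means $a,b\in K^p$. These statements also hold for $p\nmid nm(n-m)$. They reduce the case where $p$ divides only $e$ to Schinzel's theorem.

We also need the rational Tate module of the Jacobian, at a prime other than $p$ and with scalars extended to $\mathbb{C}$.

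\begin{fact}\label{fact:tate}
To each function field $E$ over $k$ one can attach a complex vector space $\HH(E)$, of dimension twice the genus of $E$, with the following properties.
\begin{enumerate}
\item[(i)] Any finite group $U$ of $k$-automorphisms of $E$ acts on $\HH(E)$, and $\HH(E)^U=\HH(E^U)$, compatibly with automorphisms.
\item[(ii)] If $E$ has genus $g_E$ and $E'/E$ is cyclic of prime degree $\ell\neq p$ with $\nu$ branch points, then each nontrivial character of $\Gal(E'/E)$ has multiplicity $2g_E-2+\nu$ in $\HH(E')$.
\end{enumerate}
\end{fact}

By (i), we have $g(H_1)\le g(H_2)$ whenever the permutation character on $G/H_1$ is contained in that on $G/H_2$. This comparison is familiar from Guralnick and Shareshian \cite{gursha07}. For $j\le d\le n-j$, the character of $S_n$ on $j$-subsets is contained in that on $d$-subsets. The same holds for $\PGL_r(q)$ on subspaces of dimensions $j\le d\le r-j$; see \cite{kan72}.

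\section{Explicit factorizations}\label{sec:explicit}

By Lemma~\ref{lem:roots}, the stabilizer of two roots has genus $0$. Thus linear and quadratic factors occur over rational function fields for all exponents. For two series of exponents, one can go a step further.

\begin{proposition}\label{prop:cubic}
Let $q>24$ be odd and $(n,m)\in\{(q,2),(2q,1)\}$. Over a rational function field, there is a nonisotrivial trinomial with these exponents whose irreducible factors have degrees $3$ and $n-3$.
\end{proposition}

\begin{proof}
We define $d,a\in k(y)$ below, put $c=(d-1)/2$, and choose $b$ so that $f(c)=0$. For $(q,2)$, let $d=(y^2-y)/(y^q-y)$ and $a=-1/d$. Then
\[
f(c+x)=x^q-x(x+d-1)/d
\]
vanishes at $x=0,1,y$. For $(2q,1)$, let $d=(y^{2q}-y^q)/(y-y^q)$ and $a=-d^q$. Then
\[
f(c+x)=(x(x+d-1))^q-d^qx
\]
vanishes at $x=0,1,y^q$. In both cases, the quotient $(c+1)/c$ of two roots is nonconstant. Hence $b\ne0$ and $t\notin k$. Three of the $z_i$ lie in $k(y)$, so the stabilizer $H$ of this $3$-set has $g(H)=0$. By Fact~\ref{fact:kadets}, $H$ has two orbits. We take $f_0$ over $\Omega^H$.
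\end{proof}

For two further series, every subgroup of $G$ has genus $0$.

\begin{example}\label{ex:line}
For $(n,m)=(q,1)$, the roots of $f$ are $\delta(y+\alpha)$ with $\alpha\in\F_q$ and suitable $\delta,y$. For $(n,m)=(q+1,1)$, let $v,yv$ be a basis of $V$ and $\delta=v^{q-1}$. Then the roots are $\delta$ and the $\delta(y+\alpha)^{q-1}$. In either case $y\in\Omega$, and $\Omega=k(y)$ by Lemma~\ref{lem:roots}. In the second case,
\[
t=\frac{(y^q-y)^{q(q-1)}}{(1+(y^q-y)^{q-1})^{q+1}}.
\]
For $H\le\PGL_2(q)$, write $\Omega^H=k(y_H)$ and $t=R_H(y_H)$ with $R_H\in k(x)$. Then $H_f$ is conjugate to a subgroup of $H$ if and only if $t\in R_H(K)$.
\end{example}

We denote by $N$ the dihedral subgroup of order $2(q+1)$ in $\PGL_2(q)$ that normalizes a cyclic transitive subgroup.

\begin{lemma}\label{lem:line}
\begin{enumerate}
\item[(i)] The trinomial $f=x^q+ax+b$ is reducible if and only if $x^q+ax=L_1\circ L_2$ with additive $L_1,L_2\in K[x]$, $\deg L_1>1$, and $-b\in L_1(K)$.
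\item[(ii)] Let $(n,m)=(q+1,1)$, $H_f\le N$, and let $\ell$ be an odd prime divisor of $q-1$. If $b$ is an $\ell$th power in $K$, then $f(x^\ell)$ is reducible.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $L_1(c)=-b$, then $L_2-c$ is a proper factor of $f$. Conversely, $H_f$ is a semidirect product of a group of translations and a group fixing some root $\beta$. So the orbit of $\beta$ is $\beta+W$, for a Galois-stable group $W$ of roots of $x^q+ax$. Put $L_2=\prod_{\omega\in W}(x-\omega)$. This is an additive right component of $x^q+ax$ over $K$, see Ore \cite{ore33}, and $L_2(\beta)\in K$. If $f$ is reducible, then $\deg L_2<q$.

(ii) All $\beta_i/\beta_1$ are $\ell$th powers in $K\Omega$, and so is $\prod\beta_i=\pm b$. Hence so is $\beta_1^{q+1}$, and also $\beta_1$, because $\ell\nmid q+1$. Since $[K\Omega:K(\beta_1)]\le2$, taking norms shows that $\beta_1$ is an $\ell$th power in $K(\beta_1)$. Thus $f(x^\ell)$ has a root of degree at most $n$.
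\end{proof}

For projective exponents, $H_f$ stabilizes a $j$-dimensional subspace of $V$ if and only if $L=L_1\circ L_2$ with $q$-additive $L_1,L_2\in K[x]$ and $\deg L_2=q^j$; see \cite{ore33}. Then $L_2=xf_2(x^{q-1})$ for a factor $f_2$ of $f$ of degree $[j]$.

\begin{example}\label{ex:proj}
Let $r\ge3$ and $n>24$. The stabilizer of a subspace of dimension $1$ or $2$ contains the stabilizer of two roots, and so has genus $0$. By comparison of permutation characters, the same holds in dimensions $r-1$ and $r-2$. For instance,
\[
x^{q^r}+(y^{q^s}-1)x^{q^s}-yx=(x^q-x)\circ\Bigl(\sum_{0\le i<s}(yx)^{q^i}+\sum_{s\le i<r}x^{q^i}\Bigr)
\]
yields a factor of degree $[r-1]$ of $x^{[r]}+(y^{q^s}-1)x^{[s]}-y$.
\end{example}

\section{Ramification}\label{sec:ram}

Exactly one of $m$, $n-m$, and $n$ is divisible by $p$. We call it $w$ and write
\[
w=hQ,\qquad D=w-h,\qquad u=n-w,
\]
where $Q$ is a power of $p$ and $p\nmid h$. The derivative
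\[
\varphi'=x^{m-1}(1-x)^{n-m-1}(m-nx)
\]
has no roots other than $0$ and $1$. Hence $\Omega/k(t)$ ramifies only over $0$ and $\infty$. An inertia group over $0$ has orbits of sizes $m$ and $n-m$, and one over $\infty$ is transitive.

One of these two groups is tame, hence cyclic, and we call it $T$. We call the other $I$, and its Sylow $p$-subgroup $P$. The group $I$ has an orbit $Z$ of size $w$. The complement $U$ has size $u$ and is empty or an orbit. Since $P$ is normal and $I/P$ is cyclic of order prime to $p$, the group $P$ fixes $U$ pointwise and splits $Z$ into $h$ orbits of size $Q$. We call these \emph{blocks}. They are permuted cyclically by $I$.

For a finite $I$-set $Y$, let $\Sw(Y)$ be the Swan conductor of its permutation representation; see \cite[Chapter VI]{ser79}. For $Y=G/H$, the Riemann--Hurwitz formula reads
\begin{equation}\label{eq:RH}
2g(H)-2=\Sw(Y)-|Y/I|-|Y/T|.
\end{equation}
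The next proof follows the standard analysis of representations with Swan conductor $1$; compare \cite[Section 1.14]{kat88}.

\begin{proposition}\label{prop:inertia}
\begin{enumerate}
\item[(i)] For every finite $I$-set $Y$, we have $\Sw(Y)=(|Y|-|Y/P|)/D$.
\item[(ii)] The group $P$ is abelian. Its nontrivial characters in $\mathbb{C}^Z$ are pairwise distinct, there are $D$ of them, and $I$ permutes them transitively.
\item[(iii)] The group $P$ is transitive on the product of any two distinct blocks. The stabilizer in $I$ of a block induces $\AGL_1(Q)$ on it.
\end{enumerate}
\end{proposition}

\begin{proof}
The field $k(z_1)$ has genus $0$ and three places over $\{0,\infty\}$. By \eqref{eq:RH}, the set of roots has Swan conductor $1$. Let $W$ be the complement of the $P$-invariants in $\mathbb{C}^n$, so that $\dim W=D$. Each irreducible constituent of $W$ under $I$ has a positive integer as its Swan conductor. Hence $W$ is irreducible.

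By Clifford's theorem, the constituents of $W$ under $P$ are conjugate. Their degree is a power of $p$ dividing $D$, and so equals $1$. They occur without multiplicity, since $I/P$ is cyclic. As $P$ is faithful on $W$, it is abelian and these characters generate its character group. This proves (ii).

The characters have a common stabilizer $I_1$ of index $D$ in $I$, and $W$ splits into $D$ characters of $I_1$. Their Swan conductors are positive integers with sum $D$, so all equal $1$. Each nontrivial character of $P$ extends to a product of these characters of $I_1$, and this product again has Swan conductor $1$. Therefore each higher ramification group is $P$ or trivial. It follows that $\Sw(Y)$ is a fixed multiple of $|Y|-|Y/P|$. The set of roots shows that the factor is $1/D$, which proves (i).

On each block, $P$ acts regularly through a quotient of order $Q$. By (ii), two such quotients share no nontrivial character, so $P$ maps onto their product. Also by (ii), the stabilizer of a block permutes the $Q-1$ nontrivial characters of the quotient transitively, and it does so through a cyclic group. This identifies the quotient with $\F_Q$ and the cyclic group with $\F_Q^\times$.
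\end{proof}

A \emph{Singer cycle} in $\PGL_r(q)$ is a conjugate of $\F_{q^r}^\times/\F_q^\times$. Every cyclic transitive subgroup is one, since a generator acts irreducibly.

\begin{lemma}\label{lem:projinertia}
Let $(n,m)=([r],[s])$, $n>24$, and $s'=r-s$. Then $T$ is a Singer cycle and $D=(q^s-1)(q^{s'}-1)/(q-1)$. There is a decomposition $V=\F_{q^s}\oplus\F_{q^{s'}}$ for which
\[
P=\Hom_{\F_q}(\F_{q^{s'}},\F_{q^s}),\qquad I=P\rtimes\bigl((\F_{q^s}^\times\times\F_{q^{s'}}^\times)/\F_q^\times\bigr).
\]
In particular, $[I:P]=D$.
\end{lemma}

\begin{proof}
We have $w=n-m=q^s[s']$, which gives the claims about $T$ and $D$. At a place over $t=0$, the $m$ roots $\beta_i$ for which $z_i$ vanishes have larger valuation than the others. Hence $U=\PP(V_0)$ for a subspace $V_0$ of dimension $s$.

The group $I$ is transitive on $\PP(V_0)$ and on $\PP(V/V_0)$. Both have size prime to $p$, so $P$ acts trivially on them and lies in $\Hom(V/V_0,V_0)$. Let $c$ generate a complement of $P$ in $I$. It is semisimple and acts as a Singer cycle on both spaces. We may thus write $V=\F_{q^s}\oplus\F_{q^{s'}}$ with $c$ in the displayed quotient group. That group has order $D$, and $c$ generates it by Proposition~\ref{prop:inertia}(ii). As $\gcd(s,s')=1$, we can identify $\Hom(V/V_0,V_0)$ with the field $\F_{q^{ss'}}$. The nonzero subgroup $P$ is stable under multiplication by $\F_{q^s}$ and $\F_{q^{s'}}$, and so is the whole field.
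\end{proof}

We also bound the genus by counting rational points, as Ogg \cite{ogg74} does for modular curves.

\begin{lemma}\label{lem:index}
Let $(n,m)$ be projective of rank $r$ and $H\le G$. If $4g(H)^2\le n$, then $[G:H]\le5q^{2r-1}$.
\end{lemma}

\begin{proof}
The field $k_0=\F_{q^r}$ contains the $n$th roots of unity. By Hensel's lemma, $\varphi-t$ splits over $k_0((\pi))$, where $\pi^{-n}=(-1)^{n-m}t$. So its splitting field over $k_0(t)$ has constant field $k_0$ and Galois group $G$, and all its places over $\infty$ are rational. The fixed field of $H$ has genus $g(H)$ and at least $[G:H]/n$ rational places. By Weil's bound and $n<2q^{r-1}\le q^r$,
\[
[G:H]\le n\bigl(q^r+1+2g(H)q^{r/2}\bigr)\le 2q^{r-1}(2q^r+1)\le5q^{2r-1}.\qedhere
\]
\end{proof}

\section{Lower bounds on the genus}\label{sec:genus}

\begin{proposition}\label{prop:alt}
Let $n$ be large and $A_n\le G$, and let $g_d$ be the genus of the stabilizer of a $d$-set. Then $g_d\gg n$ for $4\le d\le n-4$. This also holds for $d\in\{3,n-3\}$, unless $(n,m)$ is $(q,2)$ or $(2q,1)$ with $q$ odd.
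\end{proposition}

\begin{proof}
By comparison of permutation characters, it suffices to treat $d=3$ in general and $d=4$ in the two excluded cases.

Let $Y$ be the set of $3$-sets and $\theta=\min\{2,Q-1\}$. We divide $Y$ into five types and claim the following bounds, each up to an error $O(h+u)$.
\begin{center}
\small
\begin{tabular}{llll}
 & position of the set & $6\Sw\ge$ & $6\cdot\#(I\text{-orbits})\le$\\ \hline
1 & in one block & $Q^2-3Q$ & $Q$\\
2 & in $Z$, not in one block & $w^2-3w-Q^2+3Q+(h^2-1)Q$ & $\theta h^2$\\
3 & two points in $Z$ & $3uw$ & $0$\\
4 & one point in $Z$ & $3u^2$ & $0$\\
5 & in $U$ & $0$ & $u^2$
\end{tabular}
\end{center}

We begin with the Swan conductors. By Proposition~\ref{prop:inertia}(i), each member of a $P$-orbit of size at least $Q$ contributes at least $1/w$. For size at least $Q^2$, it contributes at least $(1+1/Q)/w$. By part (iii) of that proposition, the orbits have size at least $Q$ in types 1, 3, and 4, and at least $Q^2$ in type 2, with the following exceptions. For $p=3$, there are $D/2$ shorter orbits of type 1. For $p=2$, the sets with two points in one block form $(h-1)D$ shorter orbits of type 2 and $uD$ of type 3. Each shorter orbit causes a loss of at most $1/D$, so the total loss is $O(h+u)$. The numbers of sets of types 1 to 4 are
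\[
\frac{w(Q-1)(Q-2)}6,\quad \frac{w(w-Q)(w+Q-3)}6,\quad \frac{uw(w-1)}2,\quad \frac{wu(u-1)}2 .
\]
This gives the bounds on $\Sw$.

Next we count $I$-orbits. In type 1, they are the orbits of $\AGL_1(Q)$. A set with nontrivial stabilizer is equivalent to $\{0,1,-1\}$ or to the set of cube roots of unity, so there are $Q/6+O(1)$ orbits.

In type 2, the sets meeting only two blocks form at most $h$ orbits, by Proposition~\ref{prop:inertia}(iii). There are $h^2/6+O(h)$ orbits on triples of blocks. A complement of $P$ in the stabilizer of the blocks has two orbits on each block, one of them a fixed point. Given a set meeting three blocks, we use $P$ to move two of its points to these fixed points. Thus each triple of blocks carries at most two orbits. If $Q=2$, then $P$ is transitive on the product of three blocks unless their three characters have trivial product. In that event two of the blocks determine the third, so it affects only $O(h)$ orbits. This gives the entry $\theta h^2$.

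Since $\gcd(w,u)=1$ for $u>0$, the group $I$ is transitive on $Z\times U$. Hence type 4 has at most $u$ orbits. Type 3 has at most $h$ orbits with the two points in different blocks, and at most $u$ with them in the same block. Finally, $I$ acts on $U$ as a $u$-cycle. This proves the table.

If $u>0$, then $T$ is generated by an $n$-cycle and $6|Y/T|=n^2-3n+O(1)$. If $u=0$, then $T$ is the product of two cyclic groups acting on $m$ and $n-m$ points, and $6|Y/T|=m^2+(n-m)^2+O(1)$. Now \eqref{eq:RH} yields
\begin{equation}\label{eq:g3}
12g_3\ge\Lambda+(h^2-2)Q-\theta h^2-O(h+u),
\end{equation}
where $\Lambda=un$ if $u>0$, and $\Lambda=2m(n-m)-3n$ if $u=0$. We note that $Q-\theta\ge Q/3$ and distinguish three cases.
\begin{itemize}
\item Let $h=1$. Since $Q\le n$, the right-hand side is $\gg n$ if $u\ge2$, or if $u=0$ and $m\ge3$. This leaves $(q+1,1)$, $(q,1)$, and $(q,2)$. For the first two, $G$ does not contain $A_n$.
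\item Let $h\ge2$, and $u>0$ or $m\ge2$. Then $\Lambda-O(u)\ge n-O(1)$. The remaining terms are $(h^2-4)(Q-\theta)+2Q-O(h)\ge-O(1)$.
\item Let $h\ge2$, $u=0$, and $m=1$. Then the right-hand side equals $(h-2)(h+1)(Q-\theta)-O(h)$. For $h\ge3$, this is at least $hn/9-O(h)\gg n$. This leaves $(2q,1)$ with $q$ odd.
\end{itemize}

Now let $Y$ be the set of $4$-sets and $q$ odd. On the $4$-subsets of $\F_q$, translations act freely and $\AGL_1(q)$ has $q^2/24+O(q)$ orbits. For $(q,2)$, the group $T$ has orbits of sizes $2$ and $q-2$, and we find
\begin{align*}
24\Sw(Y)&=(q-1)(q-2)(q-3),\\
24|Y/I|&=q^2+O(q),\\
24|Y/T|&=(q-3)(q-4)(q-5)+4q^2+O(q).
\end{align*}
Hence $48g_4=q^2+O(q)$. For $(2q,1)$, we have $D=2q-2$. By Proposition~\ref{prop:inertia}(iii), the sets meeting both blocks form $O(q^2)$ orbits under $P$ and $O(q)$ under $I$. Thus
\begin{align*}
24\Sw(Y)&=2q(2q-1)(2q-3)-q^2+O(q),\\
24|Y/I|&=q^2+O(q),\\
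24|Y/T|&=2q(2q-2)(2q-3)+O(1),
\end{align*}
and $48g_4=2q^2+O(q)$.
\end{proof}

For the rest of this section, $(n,m)=([r],[s])$ is projective of rank $r\ge3$ and $n$ is large. Since $[I:P]=D$, we have $|Y/P|/D\le|Y/I|$. For $Y=G/H$, formula \eqref{eq:RH} therefore gives
\begin{equation}\label{eq:proj}
2g(H)-2=\frac{|Y|}{D}-|Y/T|+O(|Y/I|).
\end{equation}

\begin{lemma}\label{lem:grass}
The stabilizer $H$ of a subspace of dimension $j$ with $3\le j\le r-3$ satisfies $g(H)\gg\sqrt n$.
\end{lemma}

\begin{proof}
We may assume that $j=3$. For $r\ge9$, the index is at least $q^{3r-9}>5q^{2r-1}$, and Lemma~\ref{lem:index} applies.

Let $6\le r\le8$, so that $q$ is large. The inverse transpose map interchanges $s$ and $s'$ in Lemma~\ref{lem:projinertia}, and it preserves $D$ and the permutation character on $Y=G/H$. So we may assume that $s<s'$. Then $s\le3$ and $s'\ge4$, and $s=1$ if $r=6$.

On the subspaces of dimension $2$ or $3$, a Singer cycle has at most one nonregular orbit, namely that of a subfield. Hence $|Y/T|=|Y|/n+O(1)$. The $P$-orbit of a subspace is determined by its intersection with $V_0=\F_{q^s}$ and its image in $V/V_0$. On these pairs, $I/P$ acts as a product of two Singer cycles. As $s\le3$, the first is transitive on the subspaces of $V_0$ of each dimension. Counting the orbits of the second gives $|Y/I|=O(q^{2s'-8}+q^{s'-3})$. Finally,
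\[
|Y|\Bigl(\frac1D-\frac1n\Bigr)=|Y|\,\frac{(q-1)(q^s+q^{s'}-2)}{(q^s-1)(q^{s'}-1)(q^r-1)}=q^{2s'+s-8}\bigl(1+O(q^{-1})\bigr).
\]
The exponent $2s'+s-8=2r-8-s$ exceeds both $2s'-8$ and $s'-3$, and it is at least $(r-1)/2$. The claim follows from \eqref{eq:proj}.
\end{proof}

\begin{lemma}\label{lem:plane}
Let $r=3$. If $q$ is odd and $H$ is the stabilizer of a conic, then $2g(H)=q^2+O(q)$. If $q$ is a square and $H$ is $\PGL_3(\sqrt q)$ or $\mathrm{PGU}_3(\sqrt q)$, then $2g(H)=q+O(\sqrt q)$.
\end{lemma}

\begin{proof}
For $Y=G/H$ and $J\le G$, we have
\[
|Y/J|=\frac1{|J|\,|H|}\sum_{\sigma\in H}|C_G(\sigma)|\cdot|\sigma^G\cap J|.
\]
The nonidentity elements of $T$ have three distinct eigenvalues. Those of $I$ either have three distinct eigenvalues or are \emph{perspectivities}, that is, they fix a line pointwise. The centralizer has order $O(q^2)$ in the first case and $O(q^4)$ in the second. By comparison of eigenvalues, a conjugacy class meets $T$ in $O(1)$ elements and $I$ in $O(1)$ cosets of $P$. Moreover, $|P|=q^2$ and $|I|=q^2(q^2-1)$.

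Let $\eta$ be the proportion of perspectivities in $H$. We obtain $|Y/T|=|Y|/n+O(1)$ and $|Y/I|=O(|Y|q^{-4}+1+\eta q^2)$. By \eqref{eq:proj},
\[
2g(H)=\frac{(q+2)|Y|}{(q^2-1)(q^2+q+1)}+O(|Y|q^{-4}+1+\eta q^2).
\]
For a conic, $|Y|=q^5-q^2$. The perspectivities in $H\cong\PGL_2(q)$ are its involutions, so $\eta=O(q^{-1})$. In the other two cases, $|H|$ and $|Y|$ are both $q^4+O(q^3)$. There are $O(q^2)$ choices for the center and axis of a perspectivity in $H$, and $O(\sqrt q)$ perspectivities for each choice. Thus $\eta=O(q^{-3/2})$.
\end{proof}

The following bounds come from Aschbacher's theorem \cite{asc84}, the orders of the geometric subgroups \cite[Chapter 4]{klelie90}, Liebeck's bound \cite{lie85} for the other maximal subgroups, and, for $r\le5$, the tables in \cite[Chapter 8]{bhr13}.

\begin{fact}\label{fact:orders}
Let $H\le\PGL_r(q)$ be irreducible and not contain $\PSL_r(q)$.
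\begin{enumerate}
\item[(i)] If $r\ge6$, then $|H|=O(q^{r(r+1)/2})$. If $r=5$, then $|H|=O(q^{12})$.
\item[(ii)] If $r=4$, then $|H|=O(q^{15/2})$ or $H$ normalizes a conjugate of $\PSp_4(q)$. For $q\ge4$, the latter group has no proper subgroup of index less than $q^3$.
\item[(iii)] If $r=3$, then $|H|=O(q^{8/3})$ or $H$ lies in a conjugate of one of the groups in Lemma~\ref{lem:plane}.
\end{enumerate}
\end{fact}

\begin{proposition}\label{prop:proj}
There is an absolute constant $c_1$ such that every $H\le G$ with $n>c_1(g(H)+1)^2$ satisfies one of the following.
\begin{enumerate}
\item[(i)] It stabilizes a subspace of dimension $1$, $2$, $r-2$, or $r-1$.
\item[(ii)] It contains $\PSL_r(q)$, or $r=4$ and it contains a conjugate of $\PSp_4(q)$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $H$ is reducible, then (i) holds by Lemma~\ref{lem:grass}. Suppose that $H$ is irreducible and does not contain $\PSL_r(q)$. Lemma~\ref{lem:index} gives $|H|\gg q^{r^2-2r}$. As $q^r$ is large, Fact~\ref{fact:orders} excludes $r\ge5$. Together with Lemma~\ref{lem:plane}, it also excludes $r=3$. For $r=4$, the group $H$ normalizes a conjugate of $\PSp_4(q)$ and meets it in a subgroup of index $O(q^2)$. Hence $H$ contains it.
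\end{proof}

\section{Classification}\label{sec:class}

It remains to find the irreducible $f$ for which $f(x^e)$ is reducible.

\begin{proposition}\label{prop:kummer}
There is an absolute constant $c_2$ with the following property. Let $f$ be irreducible with $n>c_2(g+1)^2$, and let a root $\beta$ be an $\ell$th power in $K(\beta)$, for a prime $\ell\ne p$. Then $(n,m)=(q+1,1)$, the prime $\ell$ is odd and divides $q-1$, the group $H_f$ lies in a conjugate of $N$, and $b$ is an $\ell$th power in $K$.
\end{proposition}

\begin{proof}
Write $H=H_f$. First suppose that $(n,m)$ is projective and $\ell\mid q-1$. Let $\Gamma\le\mathrm{GL}(V)$ be the Galois group of $L$ over $K$, and $\beta=v^{q-1}$. Since $v^{(q-1)/\ell}\in K(\beta)$, an element of $\Gamma$ that has $v$ as an eigenvector has an $\ell$th power in $\F_q^\times$ as its eigenvalue. So $\Gamma$ is intransitive on $V\setminus\{0\}$.

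If $H$ contained $\PSL_r(q)$ or $\PSp_4(q)$, then the commutator subgroup of $\Gamma$ would contain $\mathrm{SL}_r(q)$ or $\mathrm{Sp}_4(q)$, and these are transitive on $V\setminus\{0\}$. As $H$ is transitive on $\PP(V)$, Proposition~\ref{prop:proj} forces $r=2$. Dickson's list, recalled in the proof of Theorem~\ref{thm:main}, places $H$ in a conjugate of $N$. Taking the norm of $\beta$ shows that $b$ is an $\ell$th power.

If $\ell=2$, then $q$ is odd. The group $H$ is regular or contains a Singer cycle, so it contains an involution without fixed points. The square of a lift to $\Gamma$ is a nonsquare scalar, a contradiction. Thus $\ell$ is odd.

From now on, suppose that $(n,m)$ is not projective or that $\ell\nmid q-1$. We reach a contradiction in three steps. The conjugates $\gamma_i$ of an $\ell$th root of $\beta$ satisfy $\gamma_i^\ell=\beta_i$ and are permuted by $H$. So $H$ acts on the Kummer extension $\Omega'=\Omega(\gamma_i/\gamma_j: i,j\le n)$ of $\Omega$, and the fixed field lies in $K$. Put $M=\Gal(\Omega'/\Omega)$. Represent each $c\in\F_\ell^n$ with coordinate sum $0$ by integers $0\le c_i<\ell$, and set
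\[
y_c=\lambda^{-(c_1+\dots+c_n)/\ell}\prod_i\gamma_i^{c_i}\in\Omega',\qquad\text{so that}\qquad y_c^\ell=\prod_i(\beta_i/\lambda)^{c_i}\in\Omega .
\]
The group $M$ acts on $y_c$ by a character $\psi_c$. The map $c\mapsto\psi_c$ is a homomorphism, and its kernel $\mathcal R$ is stable under $G$.

\emph{Step 1: all vectors in $\mathcal R$ are constant.}
Suppose that $c\in \mathcal R$ is nonconstant. We first show that $\mathcal R$ contains a difference of two unit vectors. If $A_n\le G$, we subtract from $c$ its image under a suitable $3$-cycle. After renumbering, this gives $c'\in\mathcal R$ supported in $\{1,2,3\}$ with $c'_1\ne0$. Then $c'-(1\,4)(5\,6)c'$ is a nonzero multiple of such a difference.

Otherwise, $c$ is nonconstant on some affine space, namely all roots or the complement of a hyperplane. Subtracting its average under the translations of this space gives a nonzero vector supported there, with sum $0$. Such vectors form an irreducible module for the affine group, since that group permutes the nontrivial characters of the translations transitively. So $\mathcal R$ contains all of them.

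Since $G$ is $2$-transitive, all $\gamma_i/\gamma_j$ now lie in $\Omega$. The stabilizer $G_{12}$ of two roots has fixed field $k(\beta_1/\beta_2)$, by Lemma~\ref{lem:roots}. Hence it acts on $\gamma_1/\gamma_2$ by a character of order $\ell$. In the affine case, $G_{12}$ is trivial. In the projective case, it is generated by $p$-elements and elements of order dividing $q-1$. So $A_n\le G$. As $A_{n-2}$ is perfect, we have $G=S_n$ and $\ell=2$. But then the transposition $(4\,5)$ changes the signs of $\gamma_1/\gamma_2$, of $\gamma_2/\gamma_3$, and of their product. This is impossible.

\emph{Step 2: a genus bound.}
Let $X$ be a nonempty set of roots of even size less than $n/2$. Let $c$ be $1$ on one half of $X$, $-1$ on the other half, and $0$ elsewhere. Its stabilizer $G_c$ lies in the setwise stabilizer $G_X$. Put $E=\Omega^{G_c}$. By Step 1, $E(y_c)/E$ is cyclic of degree $\ell$, say with $\nu$ branch points.

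Fix an identification of the $\ell$th roots of unity in $k$ and $\mathbb{C}$, and let $\mathcal V$ be the $\psi_c$-eigenspace of $M$ in $\HH(E(y_c))\subseteq\HH(\Omega')$. The group $H_c=H\cap G_c$ fixes $E(y_c)$, and hence $\mathcal V$, pointwise. The difference of two distinct conjugates of $c$ has a zero coordinate, so it is not in $\mathcal R$. Hence the translates of $\mathcal V$ under $H/H_c$ lie in distinct eigenspaces of $M$. Summation over $H/H_c$ therefore embeds $\mathcal V$ into $\HH(\Omega')^H$. By Fact~\ref{fact:tate},
\begin{equation}\label{eq:prym}
2g\ge2g(G_c)-2+\nu\ge2g(G_X)-2+\nu.
\end{equation}

\emph{Step 3: the choice of $X$.}
If $A_n\le G$, we take $|X|=4$. Then $g(G_X)\gg n$ by Proposition~\ref{prop:alt}.

If $(n,m)$ is projective of rank $r\ge3$, we take four points that are not all collinear. Since $G$ is transitive on ordered noncollinear triples, $[G:G_X]\ge q^{3r-3}/24>5q^{2r-1}$. Lemma~\ref{lem:index} gives $g(G_X)>\sqrt n/2$.

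In the cases of Example~\ref{ex:line}, we have $|G|\le n^3$. A nonidentity element fixes at most two roots, and so at most $2^{n/2+1}$ subsets. Hence there is an admissible $X$ with $|X|\ge n/2-2$ and $G_X=1$. Then $E=k(y)$, and the form of the roots shows that $\nu\ge|X|-1$.

Each of these choices contradicts \eqref{eq:prym}.
\end{proof}

\begin{theorem}\label{thm:main}
There is an absolute constant $c_0$ with the following property. Let $K$ be a function field of genus $g$ over an algebraically closed field of characteristic $p$. Let $f=x^n+ax^m+b$ satisfy \eqref{eq:f}, \eqref{eq:t}, and $n>c_0(g+1)^2$, and let $e\ge1$. Then $f(x^e)$ is reducible over $K$ if and only if at least one of the following holds.
\begin{itemize}
\item[\textnormal{(F)}] We have $p\mid e$ and $a,b\in K^p$.
\item[\textnormal{(S)}] The polynomial $f$ has a factor of degree $1$ or $2$.
\item[\textnormal{(C)}] We have $(n,m)\in\{(q,2),(2q,1)\}$ with $q$ odd, and $f$ has a cubic factor.
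\item[\textnormal{(A)}] We have $(n,m)=(q,1)$ and $x^q+ax=L_1\circ L_2$ with additive $L_1,L_2\in K[x]$, $\deg L_1>1$, and $-b\in L_1(K)$.
\item[\textnormal{(L)}] We have $(n,m)=(q+1,1)$ and $t\in R_H(K)$, with $R_H$ as in Example~\ref{ex:line} and $H\le\PGL_2(q)$ one of the following:
\begin{enumerate}
\item[(i)] $\PGL_2(q_0)$, for a proper subfield $\F_{q_0}$ of $\F_q$;
\item[(ii)] a group isomorphic to $A_4$, $S_4$, or $A_5$;
\item[(iii)] an intransitive subgroup of the dihedral group $N$;
\item[(iv)] $N$ itself, provided that $b$ is an $\ell$th power in $K$ for some odd prime $\ell\mid\gcd(e,q-1)$.
\end{enumerate}
\item[\textnormal{(P)}] We have $(n,m)=([r],[s])$ with $r\ge3$, and $x^{q^r}+ax^{q^s}+bx=L_1\circ L_2$ with $q$-additive $L_1,L_2\in K[x]$, one of which has degree $q$ or $q^2$.
\end{itemize}
Unless $(n,m)$ is projective of rank at least $3$, the hypothesis $n>c_0(g+1)$ suffices.
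\end{theorem}

\begin{proof}
We take $c_0>60$, so that the groups in (L)(i)--(iii) are intransitive. In case (F), $f(x^e)$ is a $p$th power. The other conditions imply reducibility by Section~\ref{sec:explicit}.

Conversely, let $f(x^e)$ be reducible. If $f$ is irreducible, then Fact~\ref{fact:capelli} and Proposition~\ref{prop:kummer} give (F) or (L)(iv). Otherwise $H_f$ is intransitive, and $g(H_f)\le g$ by \eqref{eq:gH}. We go through the groups of Fact~\ref{fact:kadets}.

If $A_n\le G$, then Proposition~\ref{prop:alt} gives (S) or (C). If $(n,m)$ is affine, then Lemma~\ref{lem:line}(i) gives (A). If it is projective of rank at least $3$, then Proposition~\ref{prop:proj} gives (P), since the groups in its part (ii) are transitive.

For rank $2$, we use Dickson's list; see \cite{valmad80}. Up to conjugacy, a subgroup of $\PGL_2(q)$ has an orbit of size at most $2$, or lies in $N$, or is isomorphic to $A_4$, $S_4$, or $A_5$, or equals $\PSL_2(q_0)$ or $\PGL_2(q_0)$ for a subfield $\F_{q_0}$. The intransitive ones give (S) or (L)(i)--(iii).

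Outside projective rank at least $3$, every lower bound on $g+1$ used here and in Proposition~\ref{prop:kummer} is $\gg n$. This proves the last claim.
\end{proof}

The quadratic threshold cannot be lowered.

\begin{example}\label{ex:baer}
Let $q$ be a large square, $(n,m)=(q^2+q+1,1)$, $H=\PGL_3(\sqrt q)$, and $K=\Omega^H$. By Lemma~\ref{lem:plane}, the genus of $K$ is $g=q/2+O(\sqrt q)$, so that $n\sim4g^2$. The subplane over $\F_{\sqrt q}$ gives a factor of $f_0$ of degree $q+\sqrt q+1$. Since $H$ is irreducible, none of the conditions of Theorem~\ref{thm:main} holds for $e=1$.
\end{example}

For most exponents, the answer does not depend on the constants being algebraically closed. In particular, it applies to global function fields.

\begin{corollary}
Let $K_0$ be a function field of genus $g$ over a perfect field with algebraic closure $k$. Let $f\in K_0[x]$ satisfy \eqref{eq:f}, \eqref{eq:t}, and $n>c_0(g+1)$. Suppose that $(n,m)$ is not projective and differs from $(q,1)$, $(q,2)$, and $(2q,1)$ for all $q$. Then $f(x^e)$ is reducible over $K_0$ if and only if \textnormal{(F)} or \textnormal{(S)} holds over $K_0$.
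\end{corollary}

\begin{proof}
By Proposition~\ref{prop:alt}, no divisor of $f$ over $K=K_0k$ has degree between $3$ and $n-3$. This settles the case where $f$ is reducible over $K_0$. If $f$ is irreducible over $K_0$, then its irreducible factors over $K$ have equal degree, and so there is only one. By Theorem~\ref{thm:main}, $f(x^e)$ can then be reducible only in case (F). Finally, $K^p\cap K_0=K_0^p$.
\end{proof}

\section{Conclusion}

In the tame case, $\varphi$ has a simple critical point besides $0$ and $1$. In the wild case, this point merges with $0$, $1$, or $\infty$, and leaves behind a Swan conductor equal to $1$. That value determines the genus of every subfield of $\Omega$ in terms of orbit counts, and these counts yield the reducible trinomials of large degree.

Two questions remain. The first is to list the exceptions of small degree in genus $0$ and $1$, as Schinzel did for tame exponents. This involves the trinomials whose Galois group is a Mathieu group. The second is whether the genus in Theorem~\ref{thm:main} can be replaced by the gonality of $K$, and which further families then appear.

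\begin{thebibliography}{99}

\bibitem{abh92} S.~S. Abhyankar, Galois theory on the line in nonzero characteristic, \emph{Bull. Amer. Math. Soc.} 27 (1992), 68--133.

\bibitem{abh97} S.~S. Abhyankar, Projective polynomials, \emph{Proc. Amer. Math. Soc.} 125 (1997), 1643--1650.

\bibitem{asc84} M. Aschbacher, On the maximal subgroups of the finite classical groups, \emph{Invent. Math.} 76 (1984), 469--514.

\bibitem{blu04} A.~W. Bluher, On $x^{q+1}+ax+b$, \emph{Finite Fields Appl.} 10 (2004), 285--305.

\bibitem{bhr13} J.~N. Bray, D.~F. Holt, and C.~M. Roney-Dougal, \emph{The Maximal Subgroups of the Low-Dimensional Finite Classical Groups}, Cambridge University Press, 2013.

\bibitem{coh80} S.~D. Cohen, The Galois group of a polynomial with two indeterminate coefficients, \emph{Pacific J. Math.} 90 (1980), 63--76.

\bibitem{gursha07} R.~M. Guralnick and J. Shareshian, Symmetric and alternating groups as monodromy groups of Riemann surfaces I, \emph{Mem. Amer. Math. Soc.} 189 (2007).

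\bibitem{kad21} B. Kadets, Sectional monodromy groups of projective curves, \emph{J. London Math. Soc.} 103 (2021), 314--335.

\bibitem{kan72} W.~M. Kantor, On incidence matrices of finite projective and affine spaces, \emph{Math. Z.} 124 (1972), 315--318.

\bibitem{kat88} N.~M. Katz, \emph{Gauss Sums, Kloosterman Sums, and Monodromy Groups}, Princeton University Press, 1988.

\bibitem{klelie90} P. Kleidman and M. Liebeck, \emph{The Subgroup Structure of the Finite Classical Groups}, Cambridge University Press, 1990.

\bibitem{lie85} M.~W. Liebeck, On the orders of maximal subgroups of the finite classical groups, \emph{Proc. London Math. Soc.} 50 (1985), 426--446.

\bibitem{ogg74} A.~P. Ogg, Hyperelliptic modular curves, \emph{Bull. Soc. Math. France} 102 (1974), 449--462.

\bibitem{ore33} O. Ore, On a special class of polynomials, \emph{Trans. Amer. Math. Soc.} 35 (1933), 559--584.

\bibitem{sch93} A. Schinzel, On reducible trinomials, \emph{Dissertationes Math.} 329 (1993).

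\bibitem{sch00} A. Schinzel, \emph{Polynomials with Special Regard to Reducibility}, Cambridge University Press, 2000.

\bibitem{ser79} J.-P. Serre, \emph{Local Fields}, Springer, 1979.

\bibitem{smi77} J.~H. Smith, General trinomials having symmetric Galois group, \emph{Proc. Amer. Math. Soc.} 63 (1977), 208--212.

\bibitem{uch70} K. Uchida, Galois group of an equation $X^n-aX+b=0$, \emph{T\^ohoku Math. J.} 22 (1970), 670--678.

\bibitem{valmad80} R.~C. Valentini and M.~L. Madan, A Hauptsatz of L.~E. Dickson and Artin--Schreier extensions, \emph{J. Reine Angew. Math.} 318 (1980), 156--177.

\end{thebibliography}

\end{document}
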